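\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\pres}[2]{\langle\,{#1}\mid{#2}\,\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sgn}{\mathrm{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{A Golod--Shafarevich alternative for generalized triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rosenberger's conjecture predicts that a generalized triangle group $\pres{x,y}{x^p=y^q=w(x,y)^r=1}$ is virtually soluble unless it has a non-abelian free subgroup. We prove that, with finitely many possible exceptions, any counterexample has a Golod--Shafarevich subgroup of index at most $180$. Outside this finite set, therefore, a generalized triangle group that is amenable, or that satisfies a law, is virtually soluble. The possible exceptions all have type $(2,3,2)$. The proof uses congruences modulo $3$ and $5$ to construct representations in groups of higher rank.
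\end{abstract}

\section{Introduction}

Let $p,q,r\geq2$, with $p\le q$, and let $w=x^{\alpha_1}y^{\beta_1}\cdots x^{\alpha_k}y^{\beta_k}$, where $k\geq 1$, $0<\alpha_j<p$ and $0<\beta_j<q$. Then
\[ G=\pres{x,y}{x^p=y^q=w^r=1} \]
is called a \emph{generalized triangle group} of \emph{type} $(p,q,r)$ and \emph{length} $k$. Rosenberger~\cite{Ros} conjectured that $G$ is either virtually soluble or has a non-abelian free subgroup.

The conjecture holds when $k\le4$ \cite{Ros,LR}. Work of many authors, ending with the type $(3,4,2)$ in \cite{HW} and the types $(3,3,2)$, $(3,5,2)$ in \cite{Ho13}, proves it for all types other than $(2,3,2)$, $(2,4,2)$ and $(2,5,2)$; see \cite[\S1]{Ho24} for references. For type $(2,4,2)$, Howie~\cite{Ho24} reduced it to one of four parity cases. For type $(2,3,2)$, Howie and Konovalov~\cite{HK} proved it, with two possible exceptions, unless $k$ is odd and $3$ divides $\sum\beta_j$. In that last case they were unable to bound $k$. These results leave infinitely many presentations of each of the three types undecided. Our theorem applies to all three types.

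\begin{maintheorem}
Let $G$ be a generalized triangle group. If $G$ has type $(2,3,2)$, suppose that $k\geq60$. Then $G$ is virtually soluble, or has a non-abelian free subgroup, or has a Golod--Shafarevich subgroup of index at most $180$.
\end{maintheorem}

A group that is Golod--Shafarevich at a prime $\ell$ has an infinite quotient with property (T), so it is not amenable~\cite{Er}. Its pro-$\ell$ completion contains a non-abelian free pro-$\ell$ group~\cite{Zel}, so it satisfies no law. We obtain the following consequence of the conjecture unconditionally.

\begin{corollary}
For every generalized triangle group $G$, except possibly the finitely many of type $(2,3,2)$ with $k\le59$, the following are equivalent: $G$ is virtually soluble; $G$ is amenable; $G$ satisfies a non-trivial law.
\end{corollary}

We do not prove the conjecture itself, because we cannot show that the Golod--Shafarevich groups that arise have free subgroups. We do find free subgroups in all other situations covered by the next two theorems, which are the substance of the paper. Here $b_1$ denotes the first Betti number.

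\begin{theorem}\label{thm:3}
Let $G$ have type $(2,3,2)$ and length $k\geq60$, and suppose that $G$ has no non-abelian free subgroup. Then $G$ has a normal subgroup of index $72$ with $b_1\geq13$, or one of index $180$ with $b_1\geq18$. This subgroup is Golod--Shafarevich at every prime.
\end{theorem}

\begin{theorem}\label{thm:5}
Let $G$ have type $(2,5,2)$ and length $k\geq5$, and suppose that $G$ has no non-abelian free subgroup. Then $\sum\beta_j$ is prime to $5$, and some subgroup of index $5$ has infinite abelianization. Moreover $G$ has a normal subgroup of index $60$ with $b_1\geq10$, and this subgroup is Golod--Shafarevich at every prime.
\end{theorem}

As in \cite{HW,Ho13}, we start from a repeated root of the trace polynomial, which gives a subgroup of finite index with $b_1>0$. For our types the Euler characteristic is too large for the covering space arguments used there. Instead we embed the corresponding finite representation in a larger family, in which the relations of $G$ impose exactly as many equations as there are parameters. Modulo $3$ or $5$ the repeated root makes these equations degenerate. Either this is explained by a new representation, whose image contains a free group, or extra cohomology is already present in characteristic zero. That cohomology is enough for the Golod--Shafarevich inequality.

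The dimension count is modelled on the deformation theory of Galois representations~\cite{Maz}, and the use of congruences on level raising for modular forms~\cite{Rib}. Benyash-Krivets used representation varieties of subgroups of finite index for this problem (see \cite[\S2]{Ho24}), and an explicit representation in $SL(3,\C)$ was used for one group in \cite{LRS,HK}.

\section{Preliminaries}

From now on
\[ G=\pres{x,y}{x^2=y^q=w^2=1},\qquad w=xy^{\beta_1}\cdots xy^{\beta_k},\qquad s=\sum_j\beta_j, \]
with $q\in\{3,4,5\}$. We write $C_n$ for a cyclic group of order $n$, $\Z_\ell$ for the $\ell$-adic integers, and $\varphi=(1+\sqrt5)/2$. The character $x\mapsto-1$, $y\mapsto1$ is denoted by $\sgn$.

Call a group \emph{small} if it has no non-abelian free subgroup. A finitely generated small linear group over any field is virtually soluble~\cite{Tits}. Over an algebraically closed field, a virtually soluble subgroup of $PSL(2)$ is finite, or preserves a point or a pair of points of the projective line.

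The following facts are standard; see \cite{Ros,HW,HK}. Put $\zeta=e^{i\pi/q}$ and
\begin{equation}\label{eq:XY}
X=\mat0{-1}10,\qquad Y=\mat\zeta\lambda0{\zeta^{-1}},
\end{equation}
so that $\tr XY=\lambda$. The \emph{trace polynomial} $\tau(\lambda)=\tr w(X,Y)$ depends only on the traces of $X$, $Y$ and $XY$. It has degree $k$, the same parity as $k$, and leading coefficient $\prod_j\big(\sin(\beta_j\pi/q)/\sin(\pi/q)\big)$. Each root gives a representation $G\to PSL(2,\C)$ in which $x,y,w$ have orders $2,q,2$. The pair $X,Y$ is reducible exactly when $\lambda=\pm2\sin(\pi/q)$. Its traces are realized in $SU(2)$ exactly when $\lambda$ lies in the closed interval between these values, so $|\tau|\le2$ on that interval.

If $G$ is small, the list of virtually soluble subgroups of $PSL(2,\C)$ gives
\begin{align}
\tau&=\lambda^a(\lambda^2-1)^b(\lambda^2-2)^c(\lambda^2-3)^d(\lambda^4-3\lambda^2+1)^e&&(q=3),\label{eq:tau3}\\
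\tau&=\varphi^\kappa\lambda^a(\lambda^2-1)^b(\lambda^2-\varphi^{-2})^c(\lambda^2-\eta^2)^d&&(q=5).\label{eq:tau5}
\end{align}
Here $\eta=2\sin(\pi/5)$, and $\kappa$ counts the $j$ with $\beta_j\in\{2,3\}$. At $\lambda=0$ the projective image of $\langle X,Y\rangle$ is dihedral of order $2q$. For $q=3$ it is $S_4$ at $\pm\sqrt2$ and $A_5$ at $\pm\varphi^{\pm1}$. For $q=5$ it is $A_5$ at $\pm1$ and $\pm\varphi^{-1}$.

\begin{lemma}\label{lem:root}
Let $\rho$ be an irreducible representation given by a root of $\tau$. Then $H^1(G,\ad\rho)\neq0$ if and only if the root is repeated. If $q$ is odd and $0$ is a repeated root, then $H^1(G,M)\ne0$ for a faithful two-dimensional representation $M$ of the dihedral quotient.
\end{lemma}

\begin{proof}
The group $H^1(G,\ad\rho)$ classifies deformations of $\rho$ over $\C[\epsilon]$, where $\epsilon^2=0$. A deformation of an irreducible pair is determined up to conjugacy by $\tr X$, $\tr Y$ and $\tr XY$. The relations $x^2=y^q=1$ fix the first two traces, and $w^2=1$ says that $\tau(\tr XY)=0$ in $\C[\epsilon]$. This proves the first statement. At $\lambda=0$ we have $\ad\rho=\sgn\oplus M$, and $H^1(G,\sgn)$ embeds in $H^1(C_2*C_q,\sgn)=0$.
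\end{proof}

If $K$ is a normal subgroup of finite index in a finitely generated group $\Gamma$, then Shapiro's lemma gives
\begin{equation}\label{eq:b1}
b_1(K)=\sum_M\dim M\cdot\dim H^1(\Gamma,M),
\end{equation}
where $M$ runs over the irreducible complex representations of $\Gamma/K$. Galois conjugate representations contribute equally.

A finitely generated group is \emph{Golod--Shafarevich at $\ell$} if its pro-$\ell$ completion has a presentation, with $n$ generators and relators $r_j$, such that $1-nt+\sum_j t^{\deg r_j}<0$ for some $t\in(0,1)$. Degrees are taken in the Zassenhaus filtration.

\begin{lemma}\label{lem:GS}
Suppose that $K$ has a finite presentation with $\delta\geq0$ more relators than generators, and let $n=\dim H_1(K,\F_\ell)$. If $n^2>4(n+\delta)$, then $K$ is Golod--Shafarevich at $\ell$.

If $K$ is the kernel of a map from $G$ onto a finite group $Q$ in which $x,y,w$ have orders $2,q,2$, then we may take $\delta=|Q|/q-1$.
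\end{lemma}

\begin{proof}
The pro-$\ell$ completion has a presentation with $n$ generators and at most $n+\delta$ relators, all of degree at least $2$ (see \cite{Lub}). Take $t=2/n$. For the second statement, the kernel of $C_2*C_q\to Q$ is free of rank $1+|Q|(1/2-1/q)$, and $K$ is obtained from it by killing $|Q|/2$ conjugates of $w^2$.
\end{proof}

Since $n\geq b_1(K)$, such a kernel is Golod--Shafarevich at every prime in each of these cases:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
q&|Q|&\delta&b_1(K)&\text{inequality}\\\hline
3&72&23&\geq13&169>144\\
3&180&59&\geq18&324>308\\
5&60&11&\geq10&100>84
\end{array}
\end{equation}

\begin{lemma}\label{lem:flat}
Let $\cO$ be a complete discrete valuation ring, and let
\[R=\cO[[z_1,\dots,z_n]]/(f_1,\dots,f_n),\]
where each $f_j$ has constant term zero. If every prime ideal of $R$ contains all the $z_j$, then $R$ is a free $\cO$-module of finite rank.
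\end{lemma}

\begin{proof}
The $z_j$ are nilpotent, so $R$ is finite over $\cO$ and has dimension $1$. Thus $R$ is a complete intersection, and has no embedded primes. Its only associated prime is $(z_1,\dots,z_n)$, which does not contain the uniformizer. Hence $R$ is torsion-free.
\end{proof}

\section{Proof of Main Theorem}

\subsection{Type $(2,3,2)$}

Let $q=3$ and let $G$ be small. If $k$ is even then $k\le40$, and if $k$ is odd and $3\nmid s$ then $k\le49$; see \cite[\S1 and Theorem~4]{HK}. So we assume in this subsection that $k$ is odd and $3\mid s$. The kernel of $G\to C_3$ is then
\[ \Gamma=\pres{x_0,x_1,x_2}{x_j^2=w_j^2=1\ (j=0,1,2)}, \]
where $x_j=y^jxy^{-j}$, the word $w_0$ has odd length, and $w_1,w_2$ are obtained from $w_0$ by cycling subscripts.

\begin{lemma}\label{lem:three}
Suppose that $\sqrt2$ or $\varphi$ is a root of $\tau$ of multiplicity $m\geq2$, and let $\rho$ be the corresponding representation. Then $\dim H^1(\Gamma,\ad\rho)\geq3$.
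\end{lemma}

\begin{proof}
For matrices $X_0,X_1,X_2\in SL(2)$ of trace zero, put $t_j=\tr X_{j+1}X_{j+2}$ and $\Delta=\tr X_0X_1X_2$. Fricke's identity reads
\[ \Delta^2=4-t_0^2-t_1^2-t_2^2-t_0t_1t_2. \]
This is $-1/2$ times the Gram determinant of the $X_j$ for the trace form. Over an algebraically closed field of characteristic not $2$, all $(t_0,t_1,t_2)$ with $\Delta\neq0$ therefore occur, and the map from triples of matrices to $(t_0,t_1,t_2)$ is smooth there.

We have $X_j^2=-I$ and $X_{j+1}X_{j+2}+X_{j+2}X_{j+1}=t_jI$. So a word of odd length is a combination of $X_0,X_1,X_2,X_0X_1X_2$ with coefficients in $\Z[t_0,t_1,t_2]$. Hence $\tr w_j=\Delta P_j$, where $P_0,P_1,P_2$ are integer polynomials permuted cyclically by $\sigma:t_j\mapsto t_{j+1}$.

For $X_j=Y^jXY^{-j}$ all the $t_j$ equal $t=1-\lambda^2$, and $\Delta^2=\lambda^2(\lambda^2-3)^2$. Thus
\[ \tau(\lambda)=\pm\lambda(\lambda^2-3)P_0(t,t,t). \]
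Our root corresponds to $t_*=-1$ or $t_*=-\varphi$.

Let $\cO=\Z_3[\sqrt5]$. The nine numbers
\begin{equation}\label{eq:nine}
0,\ \pm1,\ \pm\sqrt2,\ \pm\varphi,\ \pm\varphi^{-1}
\end{equation}
lie in $\cO$ and represent the nine elements of its residue field $\F_9$. Both $t_*$ and the value of $\Delta^2$ at $(t_*,t_*,t_*)$ are units. By \eqref{eq:tau3}, the roots of $P_0(t,t,t)$ lie among $1,0,-1,-2,-\varphi,\varphi^{-1}$. So $P_0(t,t,t)$ is $(t-t_*)^m$ times a unit of $\cO[[t-t_*]]$. Put
\[ z_j=t_j-t_*,\qquad \mathfrak a=(P_0,P_1,P_2),\qquad R=\cO[[z_0,z_1,z_2]]/\mathfrak a. \]

\emph{Every prime $\mathfrak p$ of $R$ contains the $z_j$.} Such a prime gives a representation of $\Gamma$ in $PSL(2)$ over an algebraic closure of the fraction field of $R/\mathfrak p$. Its image is virtually soluble, and $\Delta,t_0,t_1,t_2$ are non-zero. If the image fixed a point, we would have $\Delta=0$. If it preserved a pair of points, each $X_j$ would be diagonal or antidiagonal in a suitable basis, and then $\Delta$ or some $t_j$ would vanish. So the image is finite.

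In characteristic $3$, it follows that the $z_j$ are algebraic over $\F_3$. They are not units in $R/\mathfrak p$, so they vanish. In characteristic zero the image is $A_4$, $S_4$ or $A_5$, and $X_{j+1}\neq\pm X_{j+2}$ because $\Delta\ne0$. Thus $t_j$ is in the list \eqref{eq:nine}. It is congruent to $t_*$, so it equals $t_*$. This proves the claim, and Lemma~\ref{lem:flat} shows that $R$ is free of finite rank over $\cO$.

\emph{The linear part of $P_0$ in the $z_j$ is zero.} Suppose otherwise. Its coefficients are real algebraic numbers, and their sum is zero because $m\geq2$. Its three cyclic shifts therefore span all linear forms with coefficient sum zero. Thus $\sigma$ acts trivially on the cotangent space of the local Artin algebra $R[1/3]$. Being unipotent and of finite order, $\sigma$ acts trivially on $R[1/3]$, and hence on $R$. Consequently
\[ \mathfrak a=(z_0-z_1,\ z_1-z_2,\ z_0^m). \]

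Let $\mathfrak m=(3,z_0,z_1,z_2)$. The three-dimensional space $\mathfrak a/\mathfrak{ma}$ is generated by $P_0$ as a module over the local ring $\F_9[\langle\sigma\rangle]$, so it is indecomposable. On the other hand, taking linear parts modulo $3$ retracts it equivariantly onto the two-dimensional submodule spanned by $z_0-z_1$ and $z_1-z_2$. This is a contradiction.

So all the $P_j$ vanish to second order at $(t_*,t_*,t_*)$. Every first-order deformation of $(t_0,t_1,t_2)$ thus comes from a deformation of $\rho|_\Gamma$. Since the $t_j$ are invariant under conjugation, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:bound}
Suppose that $e\le1$ in \eqref{eq:tau3}, and that $c\le1$ or $a=1$. Then $k\le59$.
\end{lemma}

\begin{proof}
Recall that $a$ is odd, that $k=a+2b+2c+2d+4e$, and that $|\tau|\le2$ on $[0,\sqrt3]$. Taking natural logarithms in $|\tau(1/2)|^2|\tau(3/2)|^5\le2^7$ gives
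\[ 0.64a+0.54b+0.58d\le4.86+5.82c+4.20e. \]
If $c,e\le1$ then $a+b+d\le27$, and so $k\le 2\cdot27-1+6=59$. Similarly $|\tau(1/4)|^2|\tau(\sqrt{5/2})|\le2^3$ gives
\[ 0.27b+0.62c+1.46d\le2.08+2.32a+1.80e. \]
If $a=1$ and $e\le1$ then $b+c+d\le22$, and so $k\le49$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:bound}, either $e\geq2$, or else $c\geq2$ and $a\geq3$. Let $\rho$ correspond to $\varphi$ or to $\sqrt2$ respectively, and put $K=\Gamma\cap\ker\rho$. Neither $A_5$ nor $S_4$ maps onto $C_3$, so $\rho(\Gamma)=\rho(G)$.

In the first case $K$ has index $180$. By Lemma~\ref{lem:three}, each of the two three-dimensional representations of $A_5$ contributes at least $9$ to \eqref{eq:b1}. So $b_1(K)\geq18$.

In the second case $K$ has index $72$, and $\ad\rho$ contributes at least $9$. The two-dimensional representation of $S_4$ factors through the dihedral quotient of order $6$. Since $a\geq3$, it contributes at least $2$, by Lemma~\ref{lem:root} and the injectivity of restriction from $G$ to $\Gamma$. Finally, the sign character of $S_4$ is $\sgn$. Any three reflections of a line satisfy the relations of $\Gamma$, so $\dim H^1(\Gamma,\sgn)=2$. Hence $b_1(K)\geq13$. In both cases \eqref{eq:table} applies.
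\end{proof}

\subsection{Type $(2,5,2)$}

Let $q=5$ and let $G$ be small. Evaluating $w$ on diagonal matrices gives $\tau(\eta)=2\cos(s\pi/5-k\pi/2)$. We have
\[ \eta^2=\sqrt5\,\varphi^{-1},\qquad \eta^2-1=\varphi^{-2},\qquad\eta^2-\varphi^{-2}=1. \]
So \eqref{eq:tau5} shows that $\tau(\eta)$ is zero if $d>0$, and is $\varphi^{\kappa-2b}\eta^a$ if $d=0$. Comparing the squares of these values in $\Z[\varphi]$ gives the following.
\begin{itemize}
\item If $5\mid s$ then $k$ is odd.
\item If $5\nmid s$ then $d=0$ and $a\le1$. If in addition $k$ is odd, then $\kappa-2b\in\{0,1\}$.
\end{itemize}

\begin{lemma}\label{lem:zero}
If $5\mid s$ then $k\le3$.
\end{lemma}

\begin{proof}
The kernel of $G\to C_5$ is
\[\Gamma=\pres{x_0,\dots,x_4}{x_j^2=w_j^2=1\ (0\le j\le4)},\]
where the $w_j$ have odd length. The ten equations $\tr x_j=\tr w_j=0$ define a subvariety of $SL(2,\C)^5$ whose components have dimension at least $5$. Its points give projective representations of $\Gamma$. The points with irreducible adjoint representation form an open subset. They have image $A_4$, $S_4$ or $A_5$, so they form finitely many conjugacy classes, each of dimension $3$. The open subset is therefore empty. A map from $G$ onto $A_5$ given by a root of $\tau$ would yield a point of it, so $b=c=0$.

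Suppose that $a\geq3$. The kernel $K$ of $G\to C_{10}$ has four generators $g_j=x_0x_j$ and five relators $w_j^2$. Every word of odd length acts as $-1$ on the abelianization of the free group on the $g_j$. As $w_j$ commutes with $w_j^2$, the relators vanish there. So $K^{\mathrm{ab}}=\Z^4$, with $x$ acting as $-1$.

Restricting the class in Lemma~\ref{lem:root} to $K$ gives a non-trivial character $\chi_0$ with $H^1(K,\chi_0)\neq0$. Say $\chi_0(g_1)\ne1$. For $\chi\in(\C^*)^4$ with $\chi(g_1)\neq1$, each cohomology class contains a unique cocycle vanishing on $g_1$. So $H^1(K,\chi)\neq0$ exactly when a $5\times3$ matrix of Fox derivatives has rank at most $2$. This locus is non-empty and has codimension at most $3$. It therefore contains an irreducible curve.

Let $L$ be the function field of the curve and $\chi:K\to L^*$ the tautological character. A non-zero class in $H^1(K,\chi)$ gives a non-abelian group of affine maps of $L$, which contains a translation by some $h\neq0$. Choose a discrete valuation $\nu$ of $L$ with $f=\nu\circ\chi\neq0$. The image of $\ker f$ contains the translations by $\chi(g)h$ for all $g\in K$, and their valuations are unbounded below. Its linear parts have valuation zero. Hence $\ker f$ is not finitely generated.

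However, $K$ is finitely presented and small, so one of $\pm f$ lies in its Bieri--Neumann--Strebel invariant \cite[Theorem~C]{BNS}. Conjugation by $x$ shows that both do. Then $\ker f$ is finitely generated \cite[Theorem~B1]{BNS}, a contradiction.

Thus $\tau=\varphi^\kappa\lambda(\lambda^2-\eta^2)^d$. Up to sign, $\tau(\varphi^{-1})$ and $\tau(1)$ equal $\varphi^{\kappa-1}$ and $\varphi^{\kappa-2d}$. These are non-zero traces in the binary icosahedral group, so they lie between $\varphi^{-1}$ and $2$. Hence $\kappa\le2$, $d\le1$ and $k\le3$.
\end{proof}

The next lemma is the main step. Let $M_4$ be the four-dimensional irreducible representation of $A_5$. It is the tensor product of the two complex two-dimensional irreducible representations of $SL(2,5)$, and we exploit the fact that these two agree modulo $\sqrt5$.

\begin{lemma}\label{lem:five}
Suppose that $5\nmid s$ and that $1$ or $\varphi^{-1}$ is a repeated root of $\tau$. Then $H^1(G,M_4)\neq0$ for the corresponding quotient $A_5$.
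\end{lemma}

\begin{proof}
Let $\cO=\Z_5[\sqrt5]$, and fix $i\in\Z_5$ with $i^2=-1$.

\emph{Step 1: the two-dimensional representations.} Let $T(u,v)\in\Z_5[u,v]$ be the trace of $w$ under
\[ x\mapsto\mat i00{-i},\qquad y\mapsto\mat u1{uv-1}v. \]
The second matrix has order $5$ on the lines $u+v=-\varphi$ and $u+v=\varphi^{-1}$. On the first line $T=\pm\tau(i(u-v))$. The repeated root gives a point $Q_1=(u_1,v_1)\in\cO^2$ on this line. Let $Q_2$ be its conjugate under $\sqrt5\mapsto-\sqrt5$. These points give the two representations $\rho_1,\rho_2$ of the binary icosahedral group. They have the same reduction $\bar\rho$ modulo $\sqrt5$, with image $SL(2,5)$. In particular $u_1v_1-1$ is a unit.

At $Q_1$ the derivative of $T$ in the direction $(1,-1)$ is zero. Since $T(Q_1)=T(Q_2)=0$, the derivative in the direction $(Q_2-Q_1)/\sqrt5$ is zero modulo $\sqrt5$. The latter vector has coordinate sum $1$, so
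\begin{equation}\label{eq:grad}
T_u(Q_1)\equiv T_v(Q_1)\equiv0\pmod{\sqrt5}.
\end{equation}

\emph{Step 2: a symplectic family.} Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and write $N^*=JN^TJ$ for a $2\times2$ matrix $N$. We realize $Sp(4)$ as the group of block matrices with
\[ \mat{W_{11}}{W_{12}}{W_{21}}{W_{22}}^{-1}=\mat{W_{22}^*}{-W_{12}^*}{-W_{21}^*}{W_{11}^*}. \]
Over the ring of power series over $\cO$ in $u-u_1$, $v-v_1$, $u_\pm$, $v_\pm$ and $\theta-1$, put
\[ U=\mat u{u_+}{u_-}u,\qquad V=\mat v{v_+}{v_-}v,\qquad\Theta=\mat\theta00{\theta^{-1}}, \]
and define $\bX=\diag(iI,-iI)$ and
\[ \bY=\mat I0VI\mat0\Theta{-\Theta}0\mat I0UI=\mat{\Theta U}\Theta{V\Theta U-\Theta}{V\Theta}. \]
Since $U^*=U$, $V^*=V$ and $\Theta^*=\Theta^{-1}$, these matrices lie in $Sp(4)$. They reduce to $\bar\rho\oplus\bar\rho$ modulo the maximal ideal.

We record one property of this family:
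\begin{itemize}
\item[$(*)$] The upper left corner of the algebra generated by $\bX,\bY$ contains $U$ and $V$. Moreover $UV-VU=\diag(\omega,-\omega)$, where $\omega=u_+v_--u_-v_+$.
\end{itemize}
Indeed, $\bX$ supplies the two block idempotents. So the corner contains $\Theta U$, the invertible matrix $N=\Theta(V\Theta U-\Theta)$, and $\Theta VN$. It therefore contains $\Theta V$ and $\Theta^2=(\Theta V)(\Theta U)-N$. It also contains $\Theta=(\Theta^2+I)/(\theta+\theta^{-1})$, and $(*)$ follows.

Choose $C\in SL(2,\cO)$ whose reduction conjugates $\bar\rho(w)$ to $\diag(i,-i)$, and regard $C$ as a block matrix with scalar blocks. Put
\[ W=Cw(\bX,\bY)C^{-1},\qquad S=W_{11}+W_{22}^*. \]
Under any local specialization of our ring, $S=0$ implies $W^2=-I$. To see this, note that $W+W^{-1}$ then has zero diagonal blocks, and commutes with $W$. Its upper right block $N$ therefore satisfies $W_{11}N=NW_{22}$. Since $W_{11}\equiv iI$ and $W_{22}\equiv-iI$, this forces $N=0$. The lower left block vanishes in the same way.

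\emph{Step 3: reduction to five equations.} Give $u_\pm,v_\pm$ weight $\pm1$ and the other variables weight $0$. The $(j,l)$ entry of every block above has weight $l-j$. Conjugation by $\diag(J,J)$ has the same effect as the involution
\[ \sigma:\quad u_+\leftrightarrow u_-,\quad v_+\leftrightarrow v_-,\quad\theta\leftrightarrow\theta^{-1}. \]

When $u_\pm=v_\pm=0$ we have $S=\alpha\Theta^s+\alpha'\Theta^{-s}$, with scalars $\alpha\equiv i$ and $\alpha'\equiv-i$. The difference of the diagonal entries of $S$ is then $(\alpha-\alpha')(\theta^s-\theta^{-s})$. Its derivative at $\theta=1$ is a unit, because $5\nmid s$. By the implicit function theorem there is a unique power series $\theta\equiv1$ in the other variables that makes the diagonal entries of $S$ equal. It has weight $0$, and uniqueness shows that $\sigma$ inverts it. We substitute this series for $\theta$ from now on.

Put
\[ \xi_1=u_+u_-,\qquad\xi_2=u_+v_-+u_-v_+,\qquad\xi_3=v_+v_-, \]
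and $\Lambda=\cO[[u-u_1,v-v_1,\xi_1,\xi_2,\xi_3]]$. We have
\[ \omega^2=\xi_2^2-4\xi_1\xi_3,\qquad\omega u_+=\xi_2u_+-2\xi_1v_+,\qquad\omega v_+=2\xi_3u_+-\xi_2v_+. \]
So the series of weight $0$ form $\Lambda\oplus\Lambda\omega$, those among them fixed by $\sigma$ form $\Lambda$, and the series of weight $1$ form $\Lambda u_++\Lambda v_+$. Hence there are $E,A,B\in\Lambda$ with
\[ S=\mat E{Au_++Bv_+}{Au_-+Bv_-}E. \]

When $u_+=u_-$ and $v_+=v_-$ we have $\theta=1$, and all blocks are polynomials in $J$. The representation is then the direct sum of the representations of Step~1 at the points
\[ Q_\pm=(u\pm u_+,\ v\pm v_+), \]
and $E\pm(Au_++Bv_+)=T(Q_\pm)$. The constant terms of $E,A,B$ are therefore $T(Q_1),T_u(Q_1),T_v(Q_1)$. By \eqref{eq:grad}, none of $E,A,B$ is a unit.

The characteristic polynomial of $\bY$ has the form $t^4+c_1t^3+c_2t^2+c_1t+1$, with $c_1,c_2\in\Lambda$. It reduces to $(t-1)^4$, so $c_1-1$ and $c_2-1$ are not units either. As $\Lambda$ has Krull dimension $6$, the ring
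\[ R=\Lambda/(E,\ A,\ B,\ c_1-1,\ c_2-1) \]
has dimension at least $1$.

Normalizing a one-dimensional domain quotient of $R$ gives a local homomorphism from $R$ to the ring of integers $D$ of a local field $L$, of characteristic $0$ or $5$. It does not kill the maximal ideal of $R$. After enlarging $L$, factor
\[ \xi_1t^2+\xi_2t+\xi_3=(u_+t+v_+)(u_-t+v_-) \]
with all four coefficients in the maximal ideal of $D$. Take the factors equal if $\xi_2^2=4\xi_1\xi_3$. We obtain $\bX,\bY\in Sp(4,D)$ with
\[ \bX^2=w(\bX,\bY)^2=-I,\qquad\bY^5=I. \]
Let $H=\langle\bX,\bY\rangle$. Then $H/\{\pm I\}$ is a quotient of $G$, so $H$ is virtually soluble.

\emph{Step 4: $\omega=0$ in $D$.} Suppose not. Then $U$ and $V$ have no common eigenvector, so they generate the full matrix algebra over $L$. The off-diagonal blocks of $\bY$ are invertible, so $(*)$ shows that $H$ is absolutely irreducible.

Let $H_1$ be the kernel of reduction $H\to SL(2,5)$. It is a virtually soluble subgroup of a pro-$5$ group, so it is soluble. Let $H_2\le H_1$ be abelian and normal in $H$. By Clifford's theorem, $H_2$ is diagonalizable and $H$ permutes its eigenspaces transitively. There are at most four of these, so each is preserved by the pro-$5$ closure of $H_1$ and by all conjugates of $\bY$. As $H_1$ and these conjugates generate $H$, the group $H_2$ consists of scalars. The only symplectic scalar in $H_1$ is $I$, so $H_2=1$. It follows that $H_1=1$.

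We now have a faithful irreducible four-dimensional representation of $SL(2,5)$ in characteristic $0$ or $5$. The only such representation is the symmetric cube, in which elements of order $3$ have eigenvalue $1$. They do not have this eigenvalue in $\bar\rho\oplus\bar\rho$, a contradiction.

\emph{Step 5: the cohomology class.} By Step~4 and our choice of factors, $u_+=u_-$ and $v_+=v_-$ in $D$. The points $Q_\pm$ are zeros of $T$ congruent to $Q_1$, and their coordinate sums are the two roots of $t^2+t-1$.

If $L$ has characteristic $5$, both sums equal $2$. The leading coefficient of $\tau$ is a unit, so $Q_\pm$ are algebraic over $\F_5$. Both then equal the reduction of $Q_1$, and the maximal ideal of $R$ maps to zero. This was excluded, so $L$ has characteristic zero. The possible roots $0,\pm1,\pm\varphi^{-1}$ of $\tau$ are distinct modulo $\sqrt5$. Hence $\{Q_+,Q_-\}=\{Q_1,Q_2\}$. Our representation is thus $\rho_1\oplus\rho_2$, and $u_++v_+=\pm\sqrt5/2$.

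Over $D[\epsilon]$, with $\epsilon^2=0$, replace $u_\pm$ by $u_+\pm\epsilon$ and $v_\pm$ by $v_+\mp\epsilon$. This does not change $\xi_1,\xi_2,\xi_3$, so the five equations still hold. We obtain a deformation of $\rho_1\oplus\rho_2$, and hence a cocycle of $G$. Conjugation by $\diag(J,J)$ reverses $\epsilon$, so the cocycle takes values in
\[ \Hom(\rho_1,\rho_2)\oplus\Hom(\rho_2,\rho_1)\cong M_4\oplus M_4. \]
If it were a coboundary, the deformation would be conjugate to the constant one, and its corner algebra would be commutative. This contradicts $(*)$, since now $\omega=2\epsilon(u_++v_+)\neq0$. As $M_4$ is defined over the rationals, the lemma follows.
\end{proof}

One short case remains. Most words with $k\le6$ were treated in an unpublished thesis of Williams (see \cite[\S5]{Ho24}), so this case may be known. We give a proof by a congruence modulo $3$.

\begin{lemma}\label{lem:short}
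If $5\nmid s$ and $\tau$ has no repeated root, then $k\le4$.
\end{lemma}

\begin{proof}
Otherwise $k=5$, $a=b=c=1$ and $\kappa\in\{2,3\}$.

\emph{Step 1: identifying the group.} Put $h_j=\cot(\beta_j\pi/5)$, with subscripts modulo $5$. Multiplying out the matrices \eqref{eq:XY} shows that the ratio of the coefficients of $\lambda^3$ and $\lambda^5$ in $\tau$ is
\[ -\sin^2(\pi/5)\sum_j(h_j+i)(h_{j+1}-i). \]
By \eqref{eq:tau5} this ratio is $-1-\varphi^{-2}=-\eta^2$. Hence $\sum_jh_jh_{j+1}=-1$.

Cycling or reversing the sequence $(\beta_j)$ preserves this equation and the isomorphism type of $G$. So does multiplying it by a unit modulo $5$, which acts on the equation by Galois conjugation. We may thus assume that $\kappa=2$, and we take $\beta_j\in\{\pm1,\pm2\}$.

Let $S_{mn}$ be the sum of the signs of $\beta_j\beta_{j+1}$ over the adjacent pairs with absolute values $m,n$, in either order. Now $\sqrt5\,|h_jh_{j+1}|$ is $\sqrt5+2$, $1$ or $\sqrt5-2$ for pairs of kind $11$, $12$ or $22$. So
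\[ S_{11}+S_{22}=-1,\qquad2S_{11}-2S_{22}+S_{12}=0. \]
If the two entries $\pm2$ are adjacent, then $(S_{11},S_{12},S_{22})=(0,-2,-1)$. Up to symmetry the sequence is then $(1,1,-1,2,-2)$. Otherwise $(S_{11},S_{12},S_{22})=(-1,2,0)$, and the sequence is $(1,-1,-2,1,2)$ or $(1,-1,2,1,2)$. The last of these has $5\mid s$.

After multiplying the first sequence by $-2$, both surviving sequences are cyclic shifts of sequences $(2,1,-1,-2,j)$ with $5\nmid j$. So $w=gy^j$, where
\[ g=xy^2xyxy^{-1}xy^{-2}x \]
is a conjugate of $x$. In both cases
\[ G=\pres{x,y}{x^2=y^5=1,\ gyg=y^{-1}}. \]

\emph{Step 2: cohomology.} This group acts on the projective line over $\F_5$, on the right, by $x:n\mapsto-1/n$ and $y:n\mapsto n+1$. Indeed $g$ acts as $n\mapsto4-n$. The image is $A_5$. Let $M$ be the permutation module tensored with $\sgn$, over a field of characteristic $0$ or $3$.

Every class in $H^1(G,M)$ contains a cocycle $f$ with $f(y)=0$. The relation $x^2=1$ says that the function $f(x)$ is constant on the orbits $\{0,\infty\}$, $\{1,4\}$, $\{2\}$, $\{3\}$ of $x$. Call its values $m_0,m_1,m_2,m_3$. The remaining relation says that $f(g)$ is constant on $\F_5$.

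When $g$ is traced from the points $0$, $1$, $2$, its five letters $x$ are applied at
\[ (0,\infty,1,3,1),\qquad(1,1,0,\infty,3),\qquad(2,4,2,1,2). \]
The values of $f(g)$ at $0,1,2$ are the corresponding alternating sums, namely $2m_1-m_3$, $m_3$ and $3m_2-2m_1$. The values at $4,3$ equal those at $0,1$. So the cocycle conditions are
\[ m_1=m_3,\qquad 3(m_2-m_1)=0. \]
The coboundaries are given by $m_1=m_2=m_3$. Thus $H^1(G,M)$ vanishes in characteristic $0$ but not in characteristic $3$.

\emph{Step 3: deformation.} Let $\cO$ be obtained from $\Z_3$ by adjoining the fifth roots of unity. Realize the quotient $A_5$ as the icosahedral group, by $\rho:G\to SO(3,\cO)$. Its reduction modulo $3$ is absolutely irreducible. Let $\iota$ act on $GL(3)$ by inverse transpose. For an invertible symmetric matrix $N$, consider
\[ x\mapsto N\iota,\qquad y\mapsto\rho(y)\qquad\text{in }GL(3)\rtimes\langle\iota\rangle. \]
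Write $W\iota$ for the image of $w$. This assignment is a representation of $G$ exactly when $W$ is symmetric, which amounts to three equations. One solution is $N_0=\rho(x)$.

Let $e_0,e_1,e_2$ be a basis of $\cO^3$ consisting of eigenvectors of $\rho(y)$, with $e_0$ on its axis. Each $e_j^TN_0e_j$ is a unit. For $j=0$ this holds because distinct five-fold axes meet at an angle with cosine $\pm1/\sqrt5$. For $j=1,2$, the isotropic vectors $e_j$ and $N_0e_j$ would otherwise be proportional modulo $3$, contrary to irreducibility. Impose the conditions $e_j^TNe_j=e_j^TN_0e_j$. This leaves three coordinates $z_1,z_2,z_3$ for $N-N_0$. Let $R$ be the quotient of $\cO[[z_1,z_2,z_3]]$ by the three equations.

Conjugation by a matrix $P$ commuting with $\rho(y)$ replaces $N$ by $PNP^T$. It multiplies $e_j^TNe_j$ by the square of the eigenvalue of $P^T$ on $e_j$. So every first-order deformation is conjugate to a unique one satisfying our conditions. Over either the fraction field or the residue field of $\cO$, the kernel of the Jacobian of the three equations at $N_0$ is therefore $H^1(G,\mathfrak{gl}_3)$, for the action defined by $N_0$.

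The antisymmetric part of $\mathfrak{gl}_3$ is the adjoint module of Lemma~\ref{lem:root}, up to Galois conjugacy. The symmetric part is $M$. Indeed, the orthogonal projections onto the six five-fold axes form a basis for it, since their Gram determinant $2(4/5)^5$ is a unit. By Lemma~\ref{lem:root} and Step~2, the Jacobian determinant is non-zero and divisible by $3$.

Now let $\mathfrak p$ be a prime of $R$. Let $H$ be the image of $\ker\sgn=\langle y,xyx\rangle$ in $SL(3,R/\mathfrak p)$. It is absolutely irreducible and virtually soluble. Being generated by elements of order $5$, it is primitive, and hence finite. The kernel of reduction $H\to A_5$ is a $3$-group. In characteristic $3$ this kernel is trivial by irreducibility. In characteristic zero it is also trivial: the only finite primitive subgroups of $SL(3,\C)$ with quotient $A_5$ are $A_5$ and $A_5\times C_3$ \cite{Bli}, and the latter is not generated by elements of order $5$.

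The two irreducible three-dimensional representations of $A_5$ are distinguished by the trace of $y$. So, over an algebraic closure, our representation of $\ker\sgn$ is conjugate to $\rho$ by a matrix $P$ commuting with $\rho(y)$. By Schur's lemma we may rescale $P$ so that $N=PN_0P^T$. Our conditions force the eigenvalues of $P$ to be $\pm1$. Then $P$ is defined over $\cO$, and its reduction commutes with that of $\rho$. Hence $P=\pm I$ and $N=N_0$.

By Lemma~\ref{lem:flat}, $R$ is free of finite rank over $\cO$. The Jacobian determinant is non-zero, so the rank is $1$. Then the three equations generate $(z_1,z_2,z_3)$, and the determinant is a unit. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
Lemma~\ref{lem:zero} gives $5\nmid s$, so $d=0$ and $a\le1$. By Lemma~\ref{lem:short}, one of $1,\varphi^{-1}$ is a repeated root. Let $K$ be the kernel of the corresponding map onto $A_5$. By Lemmas~\ref{lem:root} and~\ref{lem:five} and equation~\eqref{eq:b1},
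\[ b_1(K)\geq3+3+4=10, \]
so \eqref{eq:table} applies. The permutation module of $A_5$ on five points contains $M_4$. Hence the preimage of $A_4$ has infinite abelianization.
\end{proof}

\subsection{Type $(2,4,2)$, and conclusion}

Howie \cite[Theorem~1.2 and \S6]{Ho24} proved that a counterexample of type $(2,4,2)$ to Rosenberger's conjecture must have $k$ even, $k\geq34$, $s$ odd and $\tau=\sqrt2(\lambda^2-1)^{k/2}$. In this case reduction modulo $2$, which is also used in \cite{Ho24}, gives the required homology directly.

\begin{lemma}\label{lem:four}
Suppose that $q=4$, that $k\geq8$ is even, that $s$ is odd, and that $\tau=\sqrt2(\lambda^2-1)^{k/2}$. Then $G$ has a subgroup of index $24$ that is Golod--Shafarevich at $2$.
\end{lemma}

\begin{proof}
Killing $y^2$ maps $C_2*C_4$ onto the infinite dihedral group $D_\infty$. The kernel $N_0$ is the free product of the groups of order $2$ generated by $z_n=(xy)^ny^2(xy)^{-n}$, for $n\in\Z$. The image of $w$ is conjugate to $y$, so the map factors through $G$. Let $N$ be the kernel of $G\to D_\infty$.

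Reduce the matrices \eqref{eq:XY} modulo $2$ in $\Z[\zeta][\lambda]$. This gives a linear representation of $C_2*C_4$ in which $Y^2=I+\sqrt2\,Y$. Each $g\in N_0$ thus has image $I+\sqrt2\,\psi(g)$, where $\psi$ is a homomorphism to the additive group of matrices over $\F_2[\lambda]$.

Use bars for reduction modulo $\sqrt2$, and put $t=(\bar X\bar Y)^2$. Then $t+t^{-1}=\lambda^2I$, so $t$ is transcendental over $\F_2$. Also $\psi(z_n)=t^n\bar Y$. Thus $\psi$ identifies $N_0^{\mathrm{ab}}$ with $\F_2[t^{\pm1}]\bar Y$. The identity $w(X,Y)^2=\tau\,w(X,Y)-I$ gives
\[ \psi(w^2)=(t+1+t^{-1})^{k/2}\,t^j\,\bar Y \]
for some $j$, and the same holds for each conjugate of $w^2$. Hence
\[ N^{\mathrm{ab}}\cong\F_2[t^{\pm1}]/\big((t^2+t+1)^{k/2}\big). \]

The subgroup $K=N\rtimes\langle(xy)^{12}\rangle$ is normal of index $24$. Over $\F_2$ we have $t^{12}-1=(t+1)^4(t^2+t+1)^4$, so $\dim H_1(K,\F_2)=1+8=9$. The group $K$ has $13$ generators, namely $z_0,\dots,z_{11}$ and $(xy)^{12}$. It has $24$ relators, namely the twelve $z_n^2$ and twelve conjugates of $w^2$. Since $9^2>4(9+11)$, Lemma~\ref{lem:GS} applies.
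\end{proof}

Now let $G$ be as in the Main Theorem, and suppose that it is small and not virtually soluble. By the results quoted in the Introduction, $k\geq5$ and $G$ has type $(2,3,2)$, $(2,4,2)$ or $(2,5,2)$. Theorem~\ref{thm:3}, Lemma~\ref{lem:four} and Theorem~\ref{thm:5} respectively provide a Golod--Shafarevich subgroup of index at most $180$. The Main Theorem follows.

\end{document}
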